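\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title{Finite energy singular solutions to supercritical elliptic equations with exponential growth in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the finite energy solutions of $-\Delta u=\la h(u)e^{u^p}$ with zero boundary values on an arbitrary smooth bounded domain in the plane. For $p\le2$ they are all classical. We show that regularity and uniqueness fail for every $p>2$ and every $\la$ below the extremal value. Each classical solution is a strong $H^1_0$ limit of solutions with finitely many singular points, and also of solutions which are unbounded in every open set. Every closed set is the set of non-isolated singular points of some solution. Moreover, the $L^1$ closure of the finite energy solutions is exactly the set of all weak supersolutions. The proofs rest on a cluster of $2\lfloor p/2\rfloor+2$ singular points, which acts on its surroundings as a small Dirac mass and has arbitrarily small energy.
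\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^2$ be a smooth bounded domain and $\la,p>0$. We consider
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\la f(u),\quad u\ge0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad f(u)=h(u)e^{u^p},
\end{equation}
where $h$ is a factor of lower order.

For $f(u)=e^u$ in a ball of dimension $3\le n\le9$, Joseph and Lundgren \cite{JL} found that the curve of solutions oscillates around a value of $\la$ at which a radial singular solution exists. This raised the question of which other singular solutions exist, in which domains and for which $\la$; see \cite{BV,Re}. In the plane, the Trudinger--Moser inequality \cite{T,Mo} implies that every $H^1_0$ solution of \eqref{P} is classical if $p\le2$. For finite energy solutions the question therefore begins at $p>2$.

This supercritical range was first studied in a disc by Atkinson--Peletier \cite{AP} and McLeod--McLeod \cite{MM}. Naimen \cite{N1,N2} showed that large radial solutions split into an infinite sequence of bubbles. He deduced, for typical nonlinearities, that they oscillate around a singular solution and that the bifurcation diagram oscillates infinitely often. Radial singular solutions were constructed in \cite{GGP,FIRT}. Kumagai \cite{Ku} proved that the diagram in a disc has infinitely many turning points, and that no unstable classical solution exists for small $\la$. For $p$ close to $2$, del Pino, Guerra and Musso \cite{DGM} built classical towers of bubbles in domains with two axes of symmetry. The singular solutions in these works are radial and have one singular point. Each of them meets the boundary condition in a given disc for one value of $\la$.

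The purpose of this paper is to study all finite energy solutions, with no assumption on the shape or topology of $\Omega$. We find that singular solutions exist for every admissible $\la$. They accumulate at every classical solution, they can be singular everywhere, and their closure can be determined exactly.

\subsection{Singular solutions}
We assume throughout the following conditions.
\begin{enumerate}
\item[(H0)] $f\in C^1([0,\infty))$ is nonnegative, nondecreasing and convex.
\item[(H1)] For large $s$, $h$ is positive and $C^4$, and $(\log h)^{(j)}(s)=o(s^{p-j})$ as $s\to\infty$ for $j=1,\dots,4$.
\end{enumerate}
For $p>2$, the functions $e^{s^p}$, $se^{s^p}$ and $e^{s^p+s^r}$ with $1\le r<p$ are examples.

If $f(0)>0$, let $\la^*$ be the supremum of those $\la$ for which \eqref{P} has a classical solution, and let $u_\la$ be the minimal solution. If $f(0)=0$, put $\la^*=\la_1(\Omega)/f'(0)\in(0,\infty]$ and $u_\la=0$. For $0<\la<\la^*$, the solution $u_\la$ is \emph{nondegenerate}, that is, $-\Delta-\la f'(u_\la)$ has trivial Dirichlet kernel \cite{CR}.

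A \emph{finite energy solution} is a distributional solution $u\in H^1_0(\Omega)$ of \eqref{P} with $f(u)\in L^1(\Omega)$. Testing with truncations of $u$ gives $\la\int uf(u)=\int|\nabla u|^2$. The \emph{singular set} $\Sigma(u)$ consists of the points of $\overline\Omega$ in every neighborhood of which $u$ is essentially unbounded.

Lemma \ref{rad} provides, near the origin, a radial solution $U_*(x)=(1+o(1))(2\log(1/|x|))^{1/p}$ of the equation. We call a singular point $\xi\in\Omega$ \emph{standard} if
\[
u(x)-U_*(x-\xi)=O(|x-\xi|^\alpha)\quad\text{as }x\to\xi,
\]
where $\alpha=\alpha(p)\in(0,1)$ is fixed in Section \ref{sec:k}.

\begin{theorem}\label{thm1}
Let $p>2$ and $0<\la<\la^*$. Let $u_0$ be a classical solution of \eqref{P}, let $K\subset\overline\Omega$ be closed, possibly empty, and let $\delta>0$. Then there is a positive finite energy solution $u$ such that
\begin{enumerate}
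\item[(i)] $\|u-u_0\|_{H^1_0}<\delta$ and $\Sigma(u)\ne\emptyset$;
\item[(ii)] the set of accumulation points of $\Sigma(u)$ is $K$;
\item[(iii)] every point of $\Sigma(u)\setminus K$ is a standard singular point.
\end{enumerate}
Suppose moreover that $u_0$ is nondegenerate and that $O\subset\Omega$ is a nonempty open set with $K\subset\overline O$. Then we can arrange that $\Sigma(u)\subset\overline O$ and, if $K=\emptyset$, that $\Sigma(u)$ has exactly $2\lfloor p/2\rfloor+2$ points.
\end{theorem}

Taking $u_0=u_\la$ and $K=\overline O$, we see that the Trudinger--Moser exponent is the exact threshold for regularity.

\begin{corollary}
Let $0<\la<\la^*$. If $p\le2$, every finite energy solution of \eqref{P} is classical. If $p>2$, the closure of any nonempty open subset of $\Omega$ is the singular set of infinitely many positive finite energy solutions. In particular, there are such solutions which are unbounded in every open subset of $\Omega$.
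\end{corollary}

The range of $\la$ is optimal. If $f(0)>0$, there is no weak solution for $\la>\la^*$ \cite{BCMR} and only one for $\la=\la^*$ \cite{Ma}. If $f(0)=0$, testing with the first eigenfunction excludes singular solutions for $\la\ge\la^*$. Note also that the theorem applies to a disc and small $\la$. Hence the nonexistence theorem of \cite{Ku} does not extend to finite energy solutions.

\subsection{The closure of the set of solutions}
A nonnegative function $v\in L^1(\Omega)$ is a \emph{weak supersolution} of \eqref{P} if
\[
-\int_\Omega v\Delta\varphi\ge\la\int_\Omega f(v)\varphi
\]
for all nonnegative $\varphi\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$.

\begin{theorem}\label{thm2}
Let $p>2$ and $0<\la<\la^*$. The closure in $L^1(\Omega)$ of the set of finite energy solutions of \eqref{P} is the set of all weak supersolutions. The same is true of the finite energy solutions with finitely many singular points, and of those with $\Sigma(u)=\overline\Omega$.
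\end{theorem}

Thus the only part of the equation which survives $L^1$ limits is the inequality $-\Delta u\ge\la f(u)$. In particular, the closure is convex, and it contains every solution of \eqref{P} for every larger value of $\la$.

\subsection{Idea and organization}
The plan of inserting small singular pieces one after another is due to Pacard \cite{Pa} for $-\Delta u=u^{n/(n-2)}$; see also \cite{MP,CL} for related constructions and \cite{Ri} for harmonic maps. For those power nonlinearities, a single singularity is made small by scaling, and the solutions have infinite energy. Here no scaling is available, and $U_*$ has a fixed size. The main task is to find a small piece.

We find it by modifying the balance between adjacent bubbles in \cite{N1}. Measure distances as $e^{-sT}$ and heights in units of $(2T)^{1/p}$, with $T$ large. The nonlinear term is negligible below the curve $s^{1/p}$. A pair of standard singularities at a distance of order $e^{-T}$ has the same mass as the first bubble of \cite{N1}, and leaves the same tail $1-\frac2p(1-s)$. For $p>2$, this line meets the curve again at $s=\delta_1^p$, where $\delta_1$ is given by the recurrence formula in \cite{N1}. There the second bubble is born, and then infinitely many more.

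We interrupt this process by joining $k$ pairs at a distance $e^{-\theta T}$ with $\delta_1^p<\theta<1$. The slope of the tail is then multiplied by $k$, and we choose $\theta$ so that the tail reaches height zero at $s=0$. The resulting cluster has energy $O(T^{2/p-1})$. It can exist because singular points, unlike regular bubbles, need not satisfy a balance of forces.

Each standard singularity imposes one scalar condition. Inside a new cluster we meet these conditions by adjusting the lengths and directions of the pairs. At the old singular points we preserve them by adding further clusters. Clusters have only positive masses, but this suffices because solutions of the linearized equation change sign near a singular point.

Section \ref{sec:pre} contains the preliminaries. We construct pairs in Section \ref{sec:pair} and clusters in Section \ref{sec:cl}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:inf} and \ref{sec:dens}. Section \ref{sec:rem} records the limits of the method.

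\section{Preliminaries and key tools}\label{sec:pre}
From now on $p>2$ and $0<\la<\la^*$. We write $f$ in place of $\la f$, so that $\la=1$.

\subsection{Conditions on nonlinearities}
Put $g=\log f$. By (H1), $g$, $g'$ and $g''$ are asymptotic to $s^p$ and its first two derivatives. Hence, for every $A>0$, all large $s$ and $|r|\le A/g'(s)$,
\begin{equation}\label{slow}
f(s+r)\le Cf(s),\quad f'(s+r)\le Cf'(s),\quad |f''(s+r)|\le Cg'(s)f'(s).
\end{equation}

There are $c_*>0$ and a nonnegative $\bar u\in C^2(\overline\Omega)$ such that
\begin{equation}\label{super}
-\Delta\bar u\ge f(\bar u)+c_*\ \text{ in }\Omega,\qquad \bar u=0\ \text{ on }\partial\Omega.
\end{equation}
If $f(0)>0$, take the minimal solution for a slightly larger parameter. If $f(0)=0$, take a small multiple of the Dirichlet solution of $-\Delta\varphi-f'(0)\varphi=1$. Testing \eqref{super} with the first eigenfunction gives $f'(0)<\la_1(\Omega)$.

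We extend $f$ to negative values by its tangent line at $0$. If $u\in H^1_0$ is bounded below and $-\Delta u=f(u)\in L^1$, then testing with $u_-$ gives $\|\nabla u_-\|_2^2\le f'(0)\|u_-\|_2^2$. So $u\ge0$, and $u>0$ unless $u\equiv0$. The sign of our solutions therefore needs no further attention.

\subsection{The radial singular solution}
Solutions of the following kind are constructed in \cite{FIRT}. We give a proof of the form that we need.

\begin{lemma}\label{rad}
There is an increasing concave solution $U$ of $\ddot U+e^{-2t}f(U)=0$ on some interval $[t_0,\infty)$ such that, as $t\to\infty$,
\[
\frac{U^p}{2t}\to1,\qquad g'(U)\dot U\to2,\qquad te^{-2t}f'(U)\to\frac{2(p-1)}p.
\]
In particular, $\dot U=(1+o(1))U/(pt)$.
\end{lemma}
\begin{proof}
Put $B=g''/(g')^2$ and $E=B-B'/(Bg')$. By (H1),
\[
s^pB\to\frac{p-1}p,\quad \frac{sB'}B\to-p,\quad E=O(s^{-p}),\quad E'=O(s^{-p-1}).
\]
For a solution $U$ with large values, set
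\[
\psi=g'(U)\dot U,\quad w=\log\frac{e^{-2t}f'(U)}{4B(U)},\quad v=\dot w=(1+E(U))\psi-2.
\]
The equation gives $\dot\psi=B(\psi^2-4e^w)$. As long as $|v|,|w|\le1$ and $t$ is large, we have $U^p=(2+o(1))t$, $\dot U>0$ and
\[
\dot v=4B\left(1-e^w+v+v^2/4+O(1/t)\right).
\]
Since $B'<0$, the function $L=v^2/(8B)+e^w-1-w$ then satisfies
\[
\dot L\ge\tfrac34v^2-C|v|/t\ge-C/t^2.
\]
For a large integer $n$, choose data at $t=n$ with $v=w=0$ and solve backward. We get $L(t)\le C/t$ as long as $|v|,|w|\le1$. By continuity, this holds on all of $[t_0,n]$, where $t_0$ is large and independent of $n$. A subsequence of these solutions converges to a solution on $[t_0,\infty)$ with $L\le C/t$. For it $v,w\to0$, which gives the stated limits.
\end{proof}

We put $U_*(x)=U(-\log|x|)$. Since $\dot U\to0$, it solves the equation across the origin in the sense of distributions.

\subsection{Definition of $k$ and $\theta$}\label{sec:k}
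Set
\[
k=\lfloor p/2\rfloor+1,\qquad \theta=\frac{p-2}{2(k-1)},\qquad \tau=\frac{1-\theta}{10}.
\]
Since $p>2$, we have $p/2<k<p$, and hence $\theta_0:=\frac{p-2}{2(p-1)}<\theta<1$. Define
\[
\ell(s)=\frac2p\bigl(s+(k-1)\min\{s,\theta\}\bigr),\qquad 0\le s\le1,
\]
and, for $s\in\R^k$ near $\mathbf1=(1,\dots,1)$,
\[
\Psi_j(s)=\frac{2\theta}p\sum_{i\ne j}s_i^{1/p-1}-\Bigl(1-\frac2p\Bigr)s_j^{1/p},\qquad j=1,\dots,k.
\]

\begin{lemma}\label{num}
(i) There is $\gamma\in(0,1/4)$ such that $\ell(s)^p\le(1-2\gamma)s$ for $0\le s\le1-\tau/2$.

(ii) $\Psi(\mathbf1)=0$, and $D\Psi(\mathbf1)$ is invertible.
\end{lemma}
\begin{proof}
(i) The function $\Lambda(s)=(1-\frac2p(1-s))^p-s$ is convex on $[0,1]$, vanishes at $1$, and satisfies
\[
\Lambda(\theta_0)=\frac{p-2}{p-1}\Bigl[\Bigl(1-\frac1{p-1}\Bigr)^{p-1}-\frac12\Bigr]<0.
\]
Thus $\ell(s)^p-s=\Lambda(s)<0$ on $[\theta,1)$. On $(0,\theta]$, the quotient $\ell(s)^p/s$ is increasing. This proves (i).

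(ii) The first claim is the definition of $\theta$. The matrix $-\frac{p^2}{p-2}D\Psi(\mathbf1)$ has diagonal entries $1$ and all other entries $\frac{p-1}{k-1}$. Its eigenvalues are $p$ and $\frac{k-p}{k-1}\ne0$.
\end{proof}

We fix $q\in(1,2)$ with $q(1-\gamma)<1$, and put
\[
\alpha=2-2/q,\qquad X=W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)\subset C^\alpha(\overline\Omega)\cap H^1_0(\Omega).
\]

\subsection{A fixed point lemma}
The next lemma combines Schauder's theorem with an argument of Borsuk--Ulam type. It will select the directions of the pairs.

\begin{lemma}\label{fix}
Let $\Gamma=\{\pm1\}^n$ act by linear isometries on a Banach space, and by componentwise multiplication on $(S^1)^n$ and $\R^n$. Let $\mathcal K$ be a nonempty closed convex invariant subset of the Banach space. Suppose that
\[
(\mathcal F,\mathcal G):\mathcal K\times(S^1)^n\to\mathcal K\times\R^n
\]
is continuous and equivariant, and that $\mathcal F$ has relatively compact range. Then $\mathcal F(z,\omega)=z$ and $\mathcal G(z,\omega)=0$ for some $(z,\omega)$.
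\end{lemma}
\begin{proof}
The Schauder projection onto the convex hull of a finite invariant net of the range of $\mathcal F$ is equivariant. By approximation and compactness, we may thus assume that $\mathcal K$ is a polytope. Its barycenter is fixed by $\Gamma$. We take it as the origin and restrict to the span of $\mathcal K$.

Regard $S^1$ as a subset of $\mathbb C$. For $0\le r<1$, the map
\[
(z,\omega)\mapsto\bigl(z-r\mathcal F,\ r\mathcal G+(1-r)(\operatorname{Im}\omega_i)_{i=1}^n\bigr)
\]
is equivariant and has no zero with $z\in\partial\mathcal K$. The action on $\mathcal K\times(S^1)^n$ is free. So this map is a section of a vector bundle over the quotient, and the rank of the bundle equals the dimension of the base. For $r=0$, the section has exactly one zero, which is nondegenerate. By homotopy invariance of the number of zeros modulo two, it has a zero for every $r<1$. Finally, let $r\to1$.
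\end{proof}

\section{A pair of singular points}\label{sec:pair}
We identify $\R^2$ with $\mathbb C$, and write $N\rho=\frac1{2\pi}\log\frac1{|\cdot|}*\rho$. The symbol $G$ denotes both the Dirichlet Green function of $\Omega$ and the Green operator. In this section $t$ is large, $o(1)$ refers to $t\to\infty$, and $\kappa=g'(U(t))$. Thus $\kappa\dot U(t)\to2$, and $\sqrt t/\kappa\to0$ because $p>2$.

For $y\in\mathbb C$, put $\zeta=|y^2-1|/2$ and
\[
P_t(y)=\begin{cases}U(t-\log\zeta)&\text{if }\zeta\le1,\\ U(t)-\dot U(t)\log\zeta&\text{if }\zeta>1.\end{cases}
\]
This function is $C^1$ away from $y=\pm1$. It has no Dirac mass at these points, since $\dot U(\infty)=0$. A direct computation gives
\[
-\Delta P_t=\rho_t:=e^{-2t}|y|^2f(P_t)1_{\{\zeta\le1\}}.
\]
Comparing the behavior at infinity, we get
\[
\int\rho_t=4\pi\dot U(t),\qquad N\rho_t=P_t-U(t)-\dot U(t)\log2.
\]

Let $\Theta=\zeta^{\alpha-2}$ for $\zeta\le1$ and $\Theta=\zeta^{-3/2}$ for $\zeta>1$. Put
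\[
\mathcal S=\{\sigma\in L^1(\mathbb C):|\sigma|\le\Theta\},\qquad H_\pm=\{\pm\operatorname{Re}y>0\}.
\]
For $\sigma\in\mathcal S$, we have $\|\sigma\|_1+|N\sigma(\pm1)|\le C$ and, on $H_\pm$,
\begin{equation}\label{Ns}
|N\sigma(y)-N\sigma(\pm1)|\le\begin{cases}C\zeta^\alpha&\text{if }\zeta\le1,\\ C(1+\log\zeta)&\text{if }\zeta>1.\end{cases}
\end{equation}
Here we used that $|y\mp1|\le2\zeta$ on $H_\pm$, and that
\[
\int\Bigl|\log\frac{|y'|}{|y-y'|}\Bigr||y'|^{\alpha-2}dy'=C|y|^\alpha.
\]

A \emph{pair} consists of a center $c\in\Omega$, a large number $t$, a direction $\omega\in S^1$ and a function $\sigma\in\mathcal S$. We associate with it the coordinate $x=c+e^{-t}\omega y$, the disc $D=\{|y|\le e^{\tau t}\}$, which we assume to lie in $\Omega$, and the density
\[
\varrho(x)=e^{2t}\Bigl(\rho_t(y)+\frac{\sigma(y)}{\kappa\sqrt t}\Bigr)1_D.
\]
By a change of variables,
\begin{equation}\label{Nr}
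N\varrho(x)=P_t(y)+2t\dot U(t)-U(t)+\frac{N(\sigma1_D)(y)}{\kappa\sqrt t}+c_0,
\end{equation}
where the constant $c_0$ is $O(\sqrt t/\kappa)=o(1)$.

\begin{lemma}\label{pair1}
Uniformly for all pairs, the following hold.
\begin{enumerate}
\item[(i)] $\int\varrho$ and $\int|\varrho|$ are both $(4\pi+o(1))\dot U(t)$.
\item[(ii)] $N\varrho(x)=2\dot U(t)\log\frac1{|x-c|}+o(1)$ for $x\in\Omega\setminus D$.
\item[(iii)] $G\varrho\in H^1_0(\Omega)$ and $\|\nabla G\varrho\|_2^2\le Ct^{2/p-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate. Part (ii) follows from \eqref{Ns} and \eqref{Nr}, since $\tau t\le\log|y|\le t+C$ in $\Omega\setminus D$.

For (iii) it suffices to bound $\int\varrho\,G\varrho$ when $\sigma=\Theta$, since this density dominates all the others in absolute value. By \eqref{Nr}, $G\varrho\le P_t+CU(t)$ on $D$. By concavity, $P_t\le U(t)+\dot U(t)\log_+(1/\zeta)$. Hence
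\[
\int\varrho\,G\varrho\le CU(t)\dot U(t)+\int\rho_tP_t.
\]
The map $y\mapsto(y^2-1)/2$ is two-to-one, so
\[
\int\rho_tP_t=-4\pi\int_t^\infty U\ddot U=4\pi\Bigl(U(t)\dot U(t)+\int_t^\infty\dot U^2\Bigr)\le Ct^{2/p-1}.\qedhere
\]
\end{proof}

We now place the pair in an external field $b$.

\begin{lemma}\label{pair2}
Let $u=b+N\varrho$ on $D$, where
\begin{equation}\label{b}
\kappa|b(x)-b(x')|\le\bigl(e^{(1-\tau)t}|x-x'|\bigr)^\alpha\qquad(x,x'\in D).
\end{equation}
Then the limits $d^\pm=\lim_{y\to\pm1}(u-P_t)$ exist, and
\begin{equation}\label{d}
d^\pm=b(c)-\Bigl(1-\frac2p+o(1)\Bigr)U(t).
\end{equation}
If $t$ is large, the function
\[
\hat\sigma=\kappa\sqrt t\,\bigl(e^{-2t}f(u-d^\pm)-\rho_t\bigr)1_D\quad\text{on }H_\pm
\]
belongs to $\mathcal S$. If $\hat\sigma=\sigma$ and $d^+=d^-=0$, then $\varrho=f(u)1_D\ge0$ and $u$ has standard singularities at $c\pm e^{-t}\omega$.
\end{lemma}
\begin{proof}
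The existence of $d^\pm$ and \eqref{d} follow from \eqref{Nr}, since $2t\dot U=(2/p+o(1))U$. Put $v=\kappa(u-P_t-d^\pm)$ on $D\cap H_\pm$. By \eqref{Ns} and \eqref{b},
\begin{equation}\label{v}
|v|\le C\zeta^\alpha\ \text{ if }\zeta\le1,\qquad |v|\le C+Ct^{-1/2}\log\zeta\ \text{ if }\zeta>1.
\end{equation}

First let $\zeta\le1$, and put $t'=t-\log\zeta$. Lemma \ref{rad} gives
\[
\kappa\le g'(P_t)\le C\kappa\,t'/t,\qquad e^{-2t}f'(P_t)\le\frac C{t'\zeta^2}\le\frac C{t\zeta^2}.
\]
In particular, $g'(P_t)|v|/\kappa\le C$. Using \eqref{slow} and $||y|^2-1|\le2\zeta$, we obtain
\[
|\hat\sigma|\le C\sqrt t\,e^{-2t}f'(P_t)(|v|+\zeta)\le Ct^{-1/2}\zeta^{\alpha-2}.
\]

Next let $1<\zeta\le e^{2\tau t}$. Then
\[
u-d^\pm=U(t)-\frac{(2+o(1))\log\zeta+O(1)}\kappa\ge\Bigl(1-\frac{2\tau}p-o(1)\Bigr)U(t).
\]
Above the last value we have $g'\ge(1-2\tau-o(1))\kappa\ge\frac79\kappa$. Therefore $f(u-d^\pm)\le Cf(U(t))\zeta^{-3/2}$. Since $\kappa e^{-2t}f(U(t))\le C/t$, we get $|\hat\sigma|\le Ct^{-1/2}\zeta^{-3/2}$. Thus $\hat\sigma\in\mathcal S$.

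If $\hat\sigma=\sigma$ and $d^\pm=0$, then $\varrho=f(u)1_D$ by definition. This is nonnegative because $u$ is large on $D$. The singularities are standard by \eqref{v} and the relation $\zeta=|y\mp1|(1+O(|y\mp1|))$.
\end{proof}

\section{Clusters}\label{sec:cl}
Fix $C_0>1$. Let $\eta>0$ be small, and let $\e\to0$ with $\eta$ fixed. Suppose that we are given the following data.
\begin{enumerate}
\item[(C1)] A finite set $Y\subset\Omega$ whose points are at distance at least $\sqrt\e$ from each other and from $\partial\Omega$.
\item[(C2)] Masses $m_a\in[\e/C_0,C_0\e]$ for $a\in Y$.
\item[(C3)] A function $b_0$ whose $C^\alpha$ norm on each $B(a,\sqrt\e/2)$, $a\in Y$, is at most $C_0$.
\end{enumerate}
Define $T_a$ by $4\pi k\dot U(T_a)=m_a$. Then $T_a$ is comparable to $\e^{-p/(p-1)}$. The \emph{cluster} at $a$ consists of $k$ pairs, indexed by $j=1,\dots,k$, with
\[
c_{a,j}=a+je^{-\theta T_a},\qquad t_{a,j}=s_{a,j}T_a,\qquad |s_{a,j}-1|\le\eta,
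\]
and with arbitrary $\omega_{a,j}\in S^1$ and $\sigma_{a,j}\in\mathcal S$. Since $(1-\tau)(1-\eta)>\theta$, their discs $D_{a,j}$ are disjoint. From now on we write
\[
W=\sum_{a,j}G\varrho_{a,j},\qquad u=b_0+W,\qquad D=\bigcup_{a,j}D_{a,j},
\]
\[
r_\e=e^{-1/\sqrt\e},\qquad B_\e=\bigcup_aB(a,r_\e),\qquad G_a=G(\cdot,a).
\]
Note that $e^{-\theta T_a}/r_\e$ is smaller than any power of $\e$. In particular $D\subset B_\e$.

\begin{lemma}\label{cl}
Let $\eta$ be small in terms of $p$. As $\e\to0$, the following hold uniformly in all the data.
\begin{enumerate}
\item[(i)] On $\Omega\setminus B_\e$, we have $W=\sum_a\tilde m_aG_a+O(\e^2)$, where $|\tilde m_a-m_a|\le(C\eta+o(1))m_a$ and $C$ does not depend on $\eta$.
\item[(ii)] $\|f(u+r)\|_{L^q(B_\e\setminus D)}=o(\e)$ for every function $r$ with $|r|\le1$.
\item[(iii)] Lemma \ref{pair2} applies to $u$ on every $D_{a,j}$, and
\[
d^\pm_{a,j}=U(T_a)\bigl(\Psi_j(s_a)+o(1)\bigr).
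\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tilde m_a=\sum_j\int\varrho_{a,j}$. Part (i) follows from Lemma \ref{pair1}(i), the bound $|\nabla G(x,x')|\le C/|x-x'|$, and $\#Y\le C/\e$.

Fix $a$ and drop it from the notation. By (C1), comparison with an integral gives
\[
\e\sum_{a'\ne a}\bigl(1+|\log|a-a'||\bigr)\le C.
\]
Hence, on $B(a,r_\e)$, the function $W-\sum_jN\varrho_j$ is bounded by $C$ and its gradient by $C/\sqrt\e$. Lemma \ref{pair1}(ii) now gives
\begin{equation}\label{tail}
u(x)=\sum_j2\dot U(t_j)\log\frac1{|x-c_j|}+O(1)\quad\text{in }B(a,r_\e)\setminus D.
\end{equation}
Here, by Lemma \ref{rad},
\begin{equation}\label{sc}
2\dot U(t_j)=\bigl(s_j^{1/p-1}+o(1)\bigr)\frac{2U(T)}{pT},\qquad U(t_j)=\bigl(s_j^{1/p}+o(1)\bigr)U(T).
\end{equation}

For $x$ as in \eqref{tail}, let $c_j$ be the nearest center and write $|x-c_j|=e^{-sT}$. Then $0<s\le(1-\tau)(1+\eta)\le1-\tau/2$. The other centers are at distance at least $\max\{e^{-sT},e^{-\theta T}/2\}$ from $x$. Thus
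\[
-C\le u(x)\le(1+C\eta)U(T)\ell(s)+C.
\]
For small $\eta$, Lemma \ref{num}(i) yields
\[
|f(u+r)|\le C_\eta e^{2(1+C\eta)T\ell(s)^p}\le C_\eta|x-c_j|^{-2(1-\gamma)}.
\]
Since $q(1-\gamma)<1$, the $L^q$ norm on $B(a,r_\e)\setminus D$ is bounded by $C_\eta$ times a positive power of $r_\e$. Summing over $a$ proves (ii).

On $D_j$, put $b=u-N\varrho_j$. The potentials of the other pairs in the cluster have gradient at most $Ce^{\theta T}$ there. Together with (C3), this gives
\[
|b(x)-b(x')|\le C\bigl(e^{\theta T}|x-x'|\bigr)^\alpha.
\]
Since $(1-\tau)t_j-\theta T\ge cT$ and $\kappa\le CT$, condition \eqref{b} holds. By Lemma \ref{pair1}(ii),
\[
b(c_j)=\sum_{i\ne j}2\dot U(t_i)\,\theta T+O(1).
\]
Now (iii) follows from \eqref{d} and \eqref{sc}.
\end{proof}

We next solve the equation in $D$ together with an abstract equation for the outer variables. We call a map \emph{completely continuous} if it sends weakly convergent sequences to norm convergent ones.

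\begin{proposition}\label{glue}
Let $Y$ satisfy (C1), and let $\mathcal K_0$ be a closed ball in $X\times\R^J$. Suppose that each $z\in\mathcal K_0$ determines $(m_a)$ and $b_0$ satisfying (C2) and (C3), through affine maps whose linear parts are compact into $\R^Y$ and $C(\overline\Omega)$. Let $\mathcal F_0$ be a completely continuous map of $(z,s,\omega,\sigma)$ into $\mathcal K_0$ which depends on $(s,\omega,\sigma)$ only through $W$ and $D$.

If $\eta$ and then $\e$ are small, the variables can be chosen so that
\[
\mathcal F_0=z,\qquad -\Delta W=f(u)1_D\ge0,
\]
and $u$ has standard singularities at the $2k$ points of each cluster.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be the product of $\mathcal K_0$, the intervals $[1-\eta,1+\eta]$ for the $s_{a,j}$, and the sets $\mathcal S$ for the $\sigma_{a,j}$. Define
\[
\hat s_a=s_a-D\Psi(\mathbf1)^{-1}\Bigl(\frac{d^+_{a,j}+d^-_{a,j}}{2U(T_a)}\Bigr)_{j=1}^k,
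\]
\[
\mathcal F=(\mathcal F_0,\hat s,\hat\sigma),\qquad \mathcal G=(d^+_{a,j}-d^-_{a,j})_{a,j}.
\]
By Lemmas \ref{num}(ii) and \ref{cl}(iii), $|\hat s_a-\mathbf1|\le C\eta^2+o(1)$. Together with Lemma \ref{pair2}, this shows that $\mathcal F$ takes values in $\mathcal K$.

The set $\mathcal K$ is weakly sequentially compact. The potentials $N\sigma$, $\sigma\in\mathcal S$, are bounded in $W^{2,r}_{\rm loc}$ for some $r>1$. So, along a weakly convergent sequence, the numbers $d^\pm_{a,j}$ converge and the functions $\hat\sigma_{a,j}$ converge almost everywhere. The latter are dominated by $\Theta$. Hence $(\mathcal F,\mathcal G)$ is completely continuous.

For one pair, replace $(\omega,\sigma)$ by $(-\omega,\sigma(-\,\cdot))$. This leaves $W$ and $D$ unchanged, exchanges $d^+$ and $d^-$, and replaces $\hat\sigma$ by $\hat\sigma(-\,\cdot)$. Lemma \ref{fix} therefore applies with $n=k\,\#Y$. At the point it provides, $\mathcal F_0=z$, $\hat\sigma=\sigma$, and $d^++d^-=d^+-d^-=0$ for every pair. Lemma \ref{pair2} finishes the proof.
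\end{proof}

\section{Infinite sequence of clusters}\label{sec:inf}
Let $\mathcal T$ be the set of finite energy solutions whose singular set consists of finitely many standard singular points. It includes the classical solutions. In the next two subsections we fix $u_0\in\mathcal T$, and put $\Sigma=\Sigma(u_0)$ and $V=f'(u_0)$. We also fix a nonempty open set $O\subset\Omega$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $O\cap\Sigma\ne\emptyset$.
\item[(b)] $u_0$ is classical and $O=\Omega$.
\item[(c)] $u_0$ is classical and nondegenerate.
\end{enumerate}

\subsection{The linearized problem}
By Lemma \ref{rad}, near each $\xi\in\Sigma$,
\begin{equation}\label{V}
V(x)\ \text{ is comparable to }\ \frac1{|x-\xi|^2\log(1/|x-\xi|)}.
\end{equation}
Choose $\chi_\xi\in C_c^\infty(\Omega)$ equal to $1$ near $\xi$ and with disjoint supports. Put $\Pi w=w-\sum_\xi w(\xi)\chi_\xi$. Since $1<q<2$, two applications of Hardy's inequality bound $|x-\xi|^{-2}(w-w(\xi))$ in $L^q$ by the $W^{2,q}$ norm of $w$. So, for any small $r_0$ and $r\le r_0$,
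\begin{equation}\label{hardy}
\|V\Pi w\|_{L^q(B(\xi,r))}\le\frac{C(r_0)}{|\log r|}\|w\|_{W^{2,q}(B(\xi,r_0))}.
\end{equation}

For a finite set $Y\subset\Omega\setminus\Sigma$, define $\mathcal A:X\times\R^Y\to L^q\times\R^\Sigma$ by
\[
\mathcal A(\phi,m)=\bigl(-\Delta\phi-V\Pi w_0,\ w_0|_\Sigma\bigr),\qquad w_0=\phi+\sum_am_aG_a.
\]

\begin{lemma}\label{lin}
Every nonempty finite set $Y'\subset O\setminus\Sigma$ is contained in a finite set $Y\subset O\setminus\Sigma$ for which $\mathcal A$ is onto and has a kernel element $(\phi^0,m^0)$ with all $m^0_a>0$. In case (c), we may take $Y=Y'$.
\end{lemma}
\begin{proof}
By \eqref{hardy}, the map $\phi\mapsto V\Pi\phi$ is compact from $X$ to $L^q$. Thus $\mathcal A(\cdot,0)$ has closed range of finite codimension. Let $\mathcal N\subset L^{q'}\times\R^\Sigma$ be the annihilator of this range. If $(z,\beta)\in\mathcal N$, then $-\Delta z=Vz$ in $\Omega\setminus\Sigma$, and $z$ is continuous there. Moreover, $z=0$ implies $\beta=0$. We therefore identify $(z,\beta)$ with $z$.

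We claim that every nonzero $z\in\mathcal N$ is negative somewhere in $O\setminus\Sigma$. In case (c), $\mathcal N=\{0\}$. In case (b), $z$ belongs to the Dirichlet kernel of $-\Delta-V$. It is thus orthogonal to
\[
(-\Delta-V)(\bar u-u_0)\ge c_*+f(\bar u)-f(u_0)-f'(u_0)(\bar u-u_0)\ge c_*,
\]
and so it changes sign.

In case (a), suppose that $z\ge0$ in a small punctured disc around $\xi\in O\cap\Sigma$. By unique continuation and the strong maximum principle, $z>0$ there. Testing with $\varphi^2/z$, we get $\int V\varphi^2\le\int|\nabla\varphi|^2$ for all $\varphi$ with compact support in the punctured disc. Take $\varphi=\chi(S^{-1}\log(1/|x-\xi|))$ with $0\ne\chi\in C_c^\infty(1,2)$ and $S$ large. The right side is $C/S$, while the left side is bounded below by \eqref{V}. This contradiction proves the claim.

By compactness of the unit sphere of $\mathcal N$, there is a finite set $Y\supset Y'$ in $O\setminus\Sigma$ such that every nonzero $z\in\mathcal N$ is negative at some point of $Y$. The nonnegative combinations of the evaluations $z\mapsto z(a)$, $a\in Y$, then fill the dual space of $\mathcal N$. Writing $z\mapsto-\sum_az(a)$ as such a combination, we find $m^0_a\ge1$ with $\sum_am^0_az(a)=0$ for all $z\in\mathcal N$.

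Finally, approximate $G_a$ by the Green potentials of radial mollifiers centered at $a$, and use these as $\phi$ in the definition of $\mathcal N$. We find that the pairing of $z$ with $\mathcal A(0,m)$ is $-\sum_am_az(a)$. Hence $\mathcal A$ is onto, and $\mathcal A(0,m^0)$ lies in the range of $\mathcal A(\cdot,0)$.
\end{proof}

\subsection{Insertion of clusters}
\begin{proposition}\label{ins}
Let $Y$ be as in Lemma \ref{lin}. For every small $\delta>0$ there is $u\in\mathcal T$ with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma(u)$ consists of $\Sigma$ and of $2k$ points in each $B(a,\delta)$, $a\in Y$.
\item[(ii)] $\|u-u_0\|_{H^1_0}+\|f(u)-f(u_0)\|_{L^1}\le\delta$, and $u\ge u_0-\delta$.
\item[(iii)] The $C^\alpha$ norm of $u-u_0$ outside $\bigcup_aB(a,\delta)$ is at most $\delta$, and $u-u_0$ vanishes on $\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Give $X\times\R^Y$ the norm $\max\{\|\phi\|_X,\max_a|m_a|\}$. Let $\mathcal K_0$ be the ball with center $\e(\phi^0,m^0)$ and radius $\frac\e2\min_am^0_a$. For $(\phi,m)\in\mathcal K_0$, place clusters with masses $m_a$ on the background $b_0=u_0+\phi$. Conditions (C1)--(C3) hold for small $\e$.

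Put $w=\phi+W$, so that $u=u_0+w$, and define
\[
\mathcal R=\Bigl(f(u_0+\Pi w)1_{\Omega\setminus D}-f(u_0)-V\Pi w_0,\ (w_0-w)|_\Sigma\Bigr).
\]
We claim that
\begin{equation}\label{R}
\|\mathcal R\|_{L^q\times\R^\Sigma}\le(C\eta+o(1))\e,
\end{equation}
with $C$ independent of $\eta$.

The function $w-w_0$ is harmonic near $\Sigma$. By Lemma \ref{cl}(i) and \eqref{hardy}, the second component of $\mathcal R$ and the norm $\|V\Pi(w-w_0)\|_{L^q(\Omega\setminus B_\e)}$ obey the bound \eqref{R}. Also, $|\Pi w|\le C\sqrt\e$ outside $B_\e$, and $|\Pi w|\le C\e|x-\xi|^\alpha$ near $\xi\in\Sigma$. So $g'(u_0)|\Pi w|\le C\e$ near $\Sigma$. Using \eqref{slow} there and the continuity of $f'$ elsewhere, we get
\[
|f(u_0+\Pi w)-f(u_0)-V\Pi w|\le o(1)(1+V)|\Pi w|\quad\text{in }\Omega\setminus B_\e.
\]
The right side is $o(\e)$ in $L^q(\Omega\setminus B_\e)$ by \eqref{hardy}. On $B_\e$, the first term of $\mathcal R$ is $o(\e)$ in $L^q$ by Lemma \ref{cl}(ii). The other two terms are $o(\e)$ there because $r_\e$ is exponentially small. This proves \eqref{R}.

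Let $\mathcal B$ be a bounded right inverse of $\mathcal A$, and put $\mathcal F_0=\e(\phi^0,m^0)+\mathcal B\mathcal R$. By \eqref{R}, $\mathcal F_0$ takes values in $\mathcal K_0$ if $\eta$ and then $\e$ are small. It is completely continuous. Indeed, along a weakly convergent sequence the first component of $\mathcal R$ converges almost everywhere. Its $q$th power is uniformly integrable by \eqref{hardy}, since $W$ is bounded outside $D$ for fixed $\e$.

Proposition \ref{glue} gives a point at which $\mathcal A(\phi,m)=\mathcal R$ and $-\Delta W=f(u)1_D$. The second component of the first identity says that $w=0$ on $\Sigma$, so $\Pi w=w$. The first component then reads
\[
-\Delta\phi=f(u)1_{\Omega\setminus D}-f(u_0).
\]
Adding the equations for $u_0$ and $W$, we get $-\Delta u=f(u)$.

By Lemma \ref{pair1},
\[
\|u-u_0\|_{H^1_0}^2\le C\e^{\frac{p-2}{p-1}},\qquad \|f(u)-f(u_0)\|_{L^1}=\|\Delta w\|_{L^1}\le C\e.
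\]
Since $W\ge0$, we have $u\ge u_0-C\e$. Away from $Y$, the function $w$ is $O(\e)$ in $C^\alpha$, and it vanishes on $\Sigma$. So the old singularities remain standard. All the assertions follow for small $\e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We prove the theorem for any $u_0\in\mathcal T$, with $O=\Omega$ unless $u_0$ is classical and nondegenerate. If $K=\emptyset$, apply Proposition \ref{ins} once, with $Y'$ a single point. In the nondegenerate case $Y=Y'$, so there are exactly $2k$ singular points.

Now let $K\ne\emptyset$. Put $O_1=O$ and
\[
O_n=\{x\in O:\operatorname{dist}(x,K)<1/n\}\qquad(n\ge2).
\]
We construct $u_n\in\mathcal T$ by induction. Choose a finite set $Y_n'\subset O_{n+1}\setminus\Sigma(u_{n-1})$ such that every point of $K$ is within $1/n$ of $Y_n'$. Apply Lemma \ref{lin} and Proposition \ref{ins} to $u_{n-1}$, $O_n$ and $Y_n'$. In the proposition, use a number $\delta_n<2^{-n}\delta$ so small that the balls around $Y_n$ lie in $O_n$ and those around $Y'_n$ lie in $O_{n+1}$. The first step is allowed by one of (a)--(c). Each later step is allowed by (a), because $u_{n-1}$ has a singular point in $O_n$.

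By Proposition \ref{ins}(ii), $u_n$ converges in $H^1_0$ to some $u$, and $f(u_n)\to f(u)$ in $L^1$. Thus $u$ is a finite energy solution with $\|u-u_0\|_{H^1_0}<\delta$. Since $u\ge u_n-\delta$ for every $n$, the set $\Sigma(u)$ contains every $\Sigma(u_n)$. At step $n$ at least two new singular points appear within $1/n+\delta_n$ of each point of $K$. So every point of $K$ is an accumulation point of $\Sigma(u)$.

A point of $\overline\Omega\setminus K$ has a neighborhood which misses $O_n$ for all large $n$. By Proposition \ref{ins}(iii), for large $n$ the difference $u-u_n$ is $C^\alpha$ in this neighborhood and vanishes at the points of $\Sigma(u_n)$ there. Hence $\Sigma(u)\setminus K$ is discrete and consists of standard singular points. Finally, all new singular points lie in $O$. \qed

\section{Approximation of supersolutions}\label{sec:dens}
We now use many clusters to replace the defect of a supersolution.

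\begin{proposition}\label{dens}
Let $u_0\in C^2(\overline\Omega)$ vanish on $\partial\Omega$, and suppose that $\nu:=-\Delta u_0-f(u_0)>0$ on $\overline\Omega$. Then $u_0$ belongs to the $L^1$ closure of $\mathcal T$.
\end{proposition}
\begin{proof}
Let $\nu_1,\dots,\nu_J$ be a basis, possibly empty, of the Dirichlet kernel of $-\Delta-f'(u_0)$. The operator
\[
\mathcal A(\phi,\beta)=-\Delta\phi-f'(u_0)\phi-\sum_i\beta_i\nu_i
\]
maps $X\times\R^J$ onto $L^q$. Let $\mathcal B$ be a bounded right inverse. Let $\mathcal K_0$ be the ball of radius $\delta$ around $0$ in $X\times\R^J$. For small $\delta$, the functions $\nu_\beta=\nu+\sum_i\beta_i\nu_i$ lie between two fixed positive constants.

Let $Y$ consist of the points of $\sqrt\e\,\mathbb Z^2$ in $\Omega$ at distance at least $\sqrt\e$ from $\partial\Omega$. Let $Q_a$ be the lattice square centered at $a$, and put
\[
m_a=\int_{Q_a}\nu_\beta,\qquad b_0=u_0+\phi-G\nu_\beta.
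\]
Then (C1)--(C3) hold.

We have $\sum_am_aG_a-G\nu_\beta\to0$ uniformly on $\Omega\setminus B_\e$. To see this, fix $x\in\Omega\setminus B_\e$. The squares within $\e^{1/4}$ of $x$ contribute
\[
O(\sqrt\e\,|\log\e|)+O(\e\,|\log r_\e|)=o(1)
\]
to each of the two terms. On the other squares, $|G(x,a)-G(x,x')|\le C\e^{1/4}$. The uncovered part of $\Omega$ has area $O(\sqrt\e)$. With Lemma \ref{cl}(i), this gives
\begin{equation}\label{E}
|u-u_0-\phi|\le C\eta+o(1)\quad\text{on }\Omega\setminus B_\e.
\end{equation}

Put $\mathcal R=f(u)1_{\Omega\setminus D}-f(u_0)-f'(u_0)\phi$. By \eqref{E} and Lemma \ref{cl}(ii),
\[
\|\mathcal R\|_{L^q}\le\delta\,\mu(\delta)+C\eta+o(1),
\]
where $\mu(\delta)\to0$ as $\delta\to0$. Choose $\delta$ small, then $\eta\le\delta^2$, and then $\e$ small. Then $\mathcal F_0=\mathcal B\mathcal R$ takes values in $\mathcal K_0$. It is completely continuous by dominated convergence.

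Proposition \ref{glue} gives a point at which
\[
-\Delta\phi-\sum_i\beta_i\nu_i=f(u)1_{\Omega\setminus D}-f(u_0),\qquad -\Delta W=f(u)1_D.
\]
Thus $-\Delta u=f(u)$, and $u\in\mathcal T$ by Lemma \ref{pair1}(iii). The total mass of the clusters is bounded, so $\|W\|_{L^2}\le C$. Together with \eqref{E} and $|B_\e|\to0$, this gives $\|u-u_0\|_{L^1}\le C\delta$ for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Fatou's lemma, every $L^1$ limit of finite energy solutions is a weak supersolution.

Conversely, let $v$ be a weak supersolution. Put $v_s=e^{s\Delta}v$, where $e^{s\Delta}$ is the Dirichlet heat semigroup. Testing with the heat kernel and using Jensen's inequality, we get
\[
-\Delta v_s\ge e^{s\Delta}f(v)\ge f(v_s)-f(0)(1-e^{s\Delta}1).
\]
Let $z_s=f(0)\,G(1-e^{s\Delta}1)$, which tends to $0$ uniformly as $s\to0$. For $r\in(0,1)$, put $u_0=(1-r)(v_s+z_s)+r\bar u$. By \eqref{super} and convexity,
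\[
-\Delta u_0-f(u_0)\ge r\Bigl[f(\bar u)+c_*-f\Bigl(\bar u+\frac{1-r}rz_s\Bigr)\Bigr].
\]
The right side is positive on $\overline\Omega$ for small $s$. Proposition \ref{dens} shows that $u_0$ lies in the closure of $\mathcal T$. Letting $s\to0$ and then $r\to0$, we see that $v$ does too.

Finally, the proof of Theorem \ref{thm1} with $K=\overline\Omega$ approximates each element of $\mathcal T$ by finite energy solutions with singular set $\overline\Omega$.
\end{proof}

\section{Remarks on the limit cases $p\to2^+$ and $p\to\infty$}\label{sec:rem}
The assumption $p>2$ enters in two ways. It makes the energy $T^{2/p-1}$ of a cluster small, and it provides an integer $k\ge2$ between $p/2$ and $p$. As $p\to2^+$, we have $k=2$ and $\theta=(p-2)/2\to0$. The two pairs move apart on the logarithmic scale, and the gain in energy disappears. This agrees with the regularity of all finite energy solutions at $p=2$.

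As $p\to\infty$, the number of points in a cluster grows like $p$. For faster growth, such as $e^{e^u}$, we would need clusters whose size increases with $T$. We do not treat this case.

We also do not determine which closed sets are exactly singular sets, since Theorem \ref{thm1} in general adds isolated points to $K$. Finally, our theorems concern weak solutions. We do not claim that the singular solutions constructed here are limits of classical ones.

\begin{thebibliography}{99}
\bibitem{AP} F. V. Atkinson, L. A. Peletier, Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\R^2$, Arch. Rational Mech. Anal. 96 (1986).
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations 1 (1996).
\bibitem{BV} H. Brezis, J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, Rev. Mat. Univ. Complut. Madrid 10 (1997).
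\bibitem{CL} C.-C. Chen, C.-S. Lin, Existence of positive weak solutions with a prescribed singular set of semilinear elliptic equations, J. Geom. Anal. 9 (1999).
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational Mech. Anal. 58 (1975).
\bibitem{DGM} M. del Pino, I. Guerra, M. Musso, A supercritical problem in dimension two, arXiv:2609.22413.
\bibitem{FIRT} Y. Fujishima, N. Ioku, B. Ruf, E. Terraneo, Singular solutions of semilinear elliptic equations with exponential nonlinearities on 2-dimensional domains, J. Funct. Anal. (2025).
\bibitem{GGP} M. Ghergu, J. Giacomoni, S. Prashanth, Radial singular solutions for the $N$-Laplace equation with exponential nonlinearities, arXiv:1807.05918.
\bibitem{JL} D. D. Joseph, T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, Arch. Rational Mech. Anal. 49 (1973).
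\bibitem{Ku} K. Kumagai, Bifurcation diagrams of semilinear elliptic equations for supercritical nonlinearities in two dimensions, preprint (2024).
\bibitem{Ma} Y. Martel, Uniqueness of weak extremal solutions of nonlinear elliptic problems, Houston J. Math. 23 (1997).
\bibitem{MP} R. Mazzeo, F. Pacard, A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis, J. Differential Geom. 44 (1996).
\bibitem{MM} J. B. McLeod, K. B. McLeod, The critical Sobolev exponent in two dimensions, Proc. Roy. Soc. Edinburgh Sect. A 109 (1988).
\bibitem{Mo} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971).
\bibitem{N1} D. Naimen, Concentration and oscillation analysis of positive solutions to semilinear elliptic equations with exponential growth in a disc, arXiv:2404.01634.
\bibitem{N2} D. Naimen, Infinite concentration and oscillation estimates for supercritical semilinear elliptic equations in discs. I, arXiv:2507.01475.
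\bibitem{Pa} F. Pacard, Existence and convergence of positive weak solutions of $-\Delta u=u^{n/(n-2)}$ in bounded domains of $\R^n$, $n\ge3$, Calc. Var. Partial Differential Equations 1 (1993).
\bibitem{Re} Y. R\'eba\"\i, Solutions of semilinear elliptic equations with one isolated singularity, Differential Integral Equations 12 (1999).
\bibitem{Ri} T. Rivi\`ere, Everywhere discontinuous harmonic maps into spheres, Acta Math. 175 (1995).
\bibitem{T} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967).
\end{thebibliography}
\end{document}
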